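\documentclass[letterpaper,12pt]{amsart}

\title[A Short Proof of the Unimodular Classification]{A Short Proof of the Classification of Unimodular Binary Hierarchical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\via}[1]{\overset{#1}{\sim}}

\begin{document}

\begin{abstract}
Bernstein and Sullivant described the simplicial complexes whose binary hierarchical model is unimodular, both by a construction and by a list of excluded minors.
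We give a short, self-contained proof of their full theorem.
One extremal choice of an induced subcomplex replaces their main case analysis, and explicit odd cycles replace their computer calculations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A simplicial complex $\calc$ specifies a collection of margins of a $2\times\dots\times 2$ table, one for each facet.
The matrix $\cala_\calc$ that computes these margins is the design matrix of the binary hierarchical model of $\calc$.
Integer programs over tables with prescribed margins reduce to linear programs when $\cala_\calc$ has the following property.
Recall that a \emph{circuit} of an integer matrix is a nonzero integer vector in its kernel with minimal support and relatively prime entries.

\begin{defn}\label{def:unimodular}
An integer matrix $A$ is \emph{unimodular} if it satisfies either of two equivalent conditions.
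\begin{enumerate}
\item\label{u:circuit} Every circuit of $A$ is a $\{0,\pm1\}$-vector.
\item\label{u:minor} In some (hence every) matrix whose rows are a basis of the row space of $A$, all nonzero maximal minors have the same absolute value.
\end{enumerate}
\end{defn}

The equivalence is a standard consequence of Cramer's rule and basis exchange; see \cite[Chapters 4 and 8]{Sturmfels}.

Bernstein and Sullivant \cite[Theorem 6.3]{BS} proved that three conditions on $\calc$ are equivalent.
The first is that $\cala_\calc$ is unimodular.
The second is that $\calc$ is \emph{$\beta$-avoiding}, meaning that it has no minor in a list made up of six small complexes and one infinite family.
The third is that $\calc$ is \emph{nuclear}, meaning that it arises from certain basic complexes by Lawrence liftings and the addition of ghost vertices.
Bernstein and O'Neill \cite{BO} extended the classification to non-binary models, using the binary theorem as an input.
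We know of no proof of the binary theorem besides the original one.

The aim of this paper is a simpler proof, and the savings come in two places.
First, the proof in \cite{BS} that $\beta$-avoiding complexes are nuclear rebuilds a complex from the link of a vertex.
This takes five cases, one of which needs four preparatory propositions and a further division into seven cases.
We bypass all of this by examining a minimal induced subcomplex that is not a Lawrence lifting.
Second, the six small complexes are shown to be non-unimodular in \cite{BS} by computer, and the infinite family is handled by a citation.
We treat them all with one parity argument, whose certificates are cycles of length $3$, $5$, or $7$.

Several ingredients come from earlier work, although we prove them here.
The use of Alexander duality and the statements of Section \ref{sec:operations} are from \cite{BS}.
Lemma \ref{lem:two} restates \cite[Propositions 4.4 and 4.5]{BS}, and its proof ends with the same five-vertex check.
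Lemma \ref{lem:missing} is a special case of the results of \cite[Section 5]{BS}.
The signing argument in Lemma \ref{lem:odd} is classical; compare Tutte \cite{Tutte} and Camion \cite{Camion}.
Our extremal choice is borrowed from the theory of clutters: in terms of minimal non-faces, it is the passage to a \emph{tangled} deletion minor used by Abdi, Cornu\'ejols, Huynh, and Lee \cite{ACHL} and by Abdi, Cornu\'ejols, and Superdock \cite{ACS}.
Beyond linear algebra, the only fact we quote is that incidence matrices of bipartite multigraphs are totally unimodular.

Section \ref{sec:prelim} fixes notation and describes the row space of $\cala_\calc$.
Section \ref{sec:operations} treats the operations that preserve unimodularity.
In Section \ref{sec:bavoid} we list the excluded minors, certify that they are not unimodular, and prove a first structural lemma.
A second one follows in Section \ref{sec:missing}.
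Section \ref{sec:main} combines the two to prove the classification, Theorem \ref{main}.

\section{Preliminaries on Complexes and Design Matrices}\label{sec:prelim}

In this section we recall the basic operations on complexes and define $\cala_\calc$.

A \emph{simplicial complex} $\calc$ on a finite ground set $V$ is a family of subsets of $V$, called \emph{faces}, that is closed under taking subsets.
Its maximal faces are its \emph{facets}.
We call every element of $V$ a vertex, whether or not it lies in a face.
For $k\ge -1$, the simplex $\Delta_k$ consists of all subsets of a $(k+1)$-element set, and $\partial\Delta_k$ consists of the proper subsets.
The void complex $\Delta_{-2}$ has no faces.
We abbreviate $\{1,3,4\}$ to $134$, and so on.

\begin{defn}
Let $\calc$ be a complex on $V$ and let $S\subseteq V$.
The \emph{deletion} and the \emph{link} of $S$ are the complexes on $V\setminus S$ given by
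\[
\calc\setminus S=\{F\subseteq V\setminus S: F\in\calc\},\qquad
\link_S(\calc)=\{F\subseteq V\setminus S: F\cup S\in\calc\}.
\]
The complex \emph{induced} on $W\subseteq V$ is $\calc|_W=\calc\setminus(V\setminus W)$.
A \emph{minor} of $\calc$ is a complex $\link_R(\calc\setminus S)$ with $R$ and $S$ disjoint.
The \emph{Alexander dual} of $\calc$ is the complex $\calc^*=\{F\subseteq V: V\setminus F\notin\calc\}$ on $V$.
\end{defn}

In \cite{BS} the set $R$ must be a face.
Dropping this requirement only adds minors with no faces, so it does not affect the theorem.
The facets of $\calc^*$ are the complements of the minimal non-faces of $\calc$, and $\calc^{**}=\calc$.
Moreover,
\begin{equation}\label{eq:dualminor}
\bigl(\link_R(\calc\setminus S)\bigr)^*=\link_S(\calc^*\setminus R),
\end{equation}
because a set $F\subseteq V\setminus(R\cup S)$ belongs to either side exactly when $V\setminus(F\cup S)\notin\calc$.

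\begin{defn}
Let $F$ be a facet of $\calc$.
A \emph{cell} of $F$ is a set of the form
\[
\{x\in\{0,1\}^V: x_i=y_i \text{ for all } i\in F\},\qquad y\in\{0,1\}^F.
\]
The matrix $\cala_\calc$ has its columns indexed by $\{0,1\}^V$, and its rows are the indicator vectors of the cells of all the facets.
We call $\calc$ \emph{unimodular} when $\cala_\calc$ is.
\end{defn}

A complex with no faces gives a matrix with no rows, which is unimodular.
We regard row vectors as real functions on $\{0,1\}^V$.
For $S\subseteq V$, put
\[
x^S=\prod_{i\in S}x_i,\qquad \chi_S=\prod_{i\in S}(1-2x_i).
\]
Each of these two families is a basis of the space of all functions on $\{0,1\}^V$, and the $\chi_S$ are pairwise orthogonal.

\begin{prop}\label{prop:rowspace}
Both $\{x^S:S\in\calc\}$ and $\{\chi_S:S\in\calc\}$ are bases of the row space of $\cala_\calc$.
\end{prop}

\begin{proof}
The rows belonging to a facet $F$ span the functions that depend only on the coordinates in $F$.
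So do the $x^S$ with $S\subseteq F$, and so do the $\chi_S$ with $S\subseteq F$.
Now take the sum of these spaces over all facets.
\end{proof}

\section{Operations that Preserve Unimodularity}\label{sec:operations}

In this section we show that duals, minors, ghost vertices, and Lawrence liftings all preserve unimodularity.
We then record the basic examples.

\begin{prop}\label{prop:dual}
If $\calc$ is unimodular, then so is $\calc^*$.
\end{prop}

\begin{proof}
After reordering the columns, the row space of $\cala_\calc$ has a basis of the form $(I\ \ M)$.
Its orthogonal complement then has the basis $(-M^T\ \ I)$.
Up to sign, the maximal minors of either matrix are $1$ and the minors of $M$.
So the orthogonal complement also satisfies Definition \ref{def:unimodular}(\ref{u:minor}).
By Proposition \ref{prop:rowspace}, this complement is spanned by the $\chi_S$ with $S\notin\calc$.
Multiplication by $\chi_V$ only changes the signs of some columns, and it takes $\chi_S$ to $\chi_{V\setminus S}$.
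It therefore carries the complement to the row space of $\cala_{\calc^*}$.
\end{proof}

\begin{cor}\label{cor:minor}
Every minor of a unimodular complex is unimodular.
\end{cor}

\begin{proof}
Keep the columns $x$ of $\cala_\calc$ with $x_i=0$ for all $i\in S$.
By Proposition \ref{prop:rowspace}, the resulting matrix has the same row space as $\cala_{\calc\setminus S}$.
Its circuits, padded with zeros, are circuits of $\cala_\calc$.
Thus deletion preserves unimodularity.
So does taking links, since $\link_R(\calc)=(\calc^*\setminus R)^*$ by \eqref{eq:dualminor}.
\end{proof}

\begin{defn}
Let $\calc$ be a complex on $V$ and let $v\notin V$.
The complex $G(\calc)$ on $V\cup\{v\}$ has the same faces as $\calc$.
The \emph{Lawrence lifting} $\Lambda(\calc)$ is the complex on $V\cup\{v\}$ whose faces are all subsets of $V$ and all sets $F\cup\{v\}$ with $F\in\calc$.
\end{defn}

We call a vertex $v$ of a complex $\calc$ on $V$ a \emph{ghost vertex} if $\{v\}\notin\calc$, and a \emph{Lawrence vertex} if $V\setminus\{v\}\in\calc$.
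In the first case $\calc=G(\calc\setminus v)$, and in the second $\calc=\Lambda(\link_v(\calc))$.
The ghost vertices of $\calc^*$ are exactly the Lawrence vertices of $\calc$.

\begin{prop}\label{prop:ghost}
If $\calc$ is unimodular, then so are $G(\calc)$ and $\Lambda(\calc)$.
\end{prop}

\begin{proof}
We have $\cala_{G(\calc)}=(\cala_\calc\ \ \cala_\calc)$, and repeating columns preserves Definition \ref{def:unimodular}(\ref{u:minor}).
Since $\Lambda(\calc)=G(\calc^*)^*$, the second claim follows from Proposition \ref{prop:dual}.
\end{proof}

Write $\cone^p(\calc)$ for the complex obtained by adding the same $p$ new vertices to every facet of $\calc$, and put $D_{m,n}=(\Delta_m\sqcup\Delta_n)^*$.
A complex is of the form $\cone^p(D_{m,n})$ exactly when it has two minimal non-faces and these are disjoint, of sizes $m+1$ and $n+1$.
Its dual is then $\cone^p(\Delta_m\sqcup\Delta_n)$.
For example, $D_{1,1}$ is the $4$-cycle.

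\begin{prop}\label{prop:basic}
The complexes $\Delta_k$, $\cone^p(\Delta_m\sqcup\Delta_n)$, and $\cone^p(D_{m,n})$ are unimodular for all $k\ge-2$ and $p,m,n\ge0$.
\end{prop}

\begin{proof}
The matrix of $\Delta_k$ is an identity matrix or has no rows.
If $\calc$ has two facets, then every point of $\{0,1\}^V$ lies in exactly one cell of each.
So $\cala_\calc$ is the incidence matrix of a bipartite multigraph, and all minors of such a matrix are $0$ or $\pm1$ \cite[Section 19.3]{Schrijver}.
This handles the second family, and the third consists of its duals.
\end{proof}

\section{$\beta$-avoiding Complexes}\label{sec:bavoid}

In this section we introduce the excluded minors and show that none of them is unimodular.
We then begin to study the complexes that avoid them.

\begin{defn}\label{def:bavoid}
A complex is \emph{$\beta$-avoiding} if it has no minor isomorphic to $J_1^*$, to $O_6^*$, or to a complex in the following table.
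In the first row, $n\ge1$ and $U=\{1,\dots,n+1\}$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 & \text{facets} & \text{minimal non-faces}\\ \hline
\partial\Delta_n\sqcup\{v\} & \{v\},\ \ U\setminus\{i\}\ (i\in U) & U,\ \ \{i,v\}\ (i\in U)\\
P_4 & 12,\ 23,\ 34 & 13,\ 14,\ 24\\
J_1 & 12,\ 15,\ 234,\ 345 & 13,\ 14,\ 25\\
J_2 & 12,\ 34,\ 145,\ 235 & 13,\ 24,\ 125,\ 345\\
O_6 & \text{all triples meeting each of } 12,\ 34,\ 56 & 12,\ 34,\ 56
\end{array}
\]
\end{defn}

Taking complements in the last column shows that $J_1^*$ has facets $134$, $235$, $245$.
It also shows that each of $\partial\Delta_n\sqcup\{v\}$, $P_4$, and $J_2$ is isomorphic to its dual.
So by \eqref{eq:dualminor}, the class of $\beta$-avoiding complexes is closed under duality as well as under minors.
Note that $\partial\Delta_1\sqcup\{v\}$ consists of three isolated vertices.

Our certificates of non-unimodularity take the following form.

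\begin{defn}
Let $\calc$ be a complex on $V$.
A set $X\subseteq\{0,1\}^V$ is \emph{even} if it meets every cell of every facet in an even number of points.
Two distinct points $x,y\in X$ are \emph{partners} if some cell meets $X$ in exactly $\{x,y\}$.
We write $x\via{F}y$ when this is a cell of the facet $F$.
\end{defn}

\begin{lemma}\label{lem:odd}
If $\calc$ is unimodular, then no even set contains an odd cycle of partners.
\end{lemma}

\begin{proof}
Let $M$ be the matrix with rows $x^S$ for $S\in\calc$.
Its columns at the indicator vectors of the faces, ordered by size, form a triangular matrix with ones on the diagonal.
By Proposition \ref{prop:rowspace} and unimodularity, every nonzero maximal minor of $M$ is therefore $\pm1$.
Hence columns of $M$ that are independent over $\rr$ remain independent modulo $2$.

Let $X$ be a nonempty even set.
The support of each row of $M$ is a disjoint union of cells, so the columns indexed by $X$ sum to zero modulo $2$.
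They are thus dependent over $\rr$, and $X$ contains the support of a circuit of $\cala_\calc$.
This circuit is a $\{0,\pm1\}$-vector that sums to zero on every cell, so its support is itself even.
Remove the support from $X$ and repeat.
Adding up the circuits obtained gives a vector in $\ker\cala_\calc$ that is $\pm1$ on $X$ and zero elsewhere.
It takes opposite signs at partners, so every cycle of partners has even length.
\end{proof}

\begin{prop}\label{prop:bad}
None of the complexes excluded in Definition \ref{def:bavoid} is unimodular.
\end{prop}

\begin{proof}
By Proposition \ref{prop:dual} we may skip $J_1$ and $O_6^*$.
For each of the others we give an even set $X$ containing an odd cycle of partners.

For $\partial\Delta_n\sqcup\{v\}$, identify points with their supports.
Start with all subsets of $U$, and obtain $X$ by adding $v$ to the two sets $\{1\}$ and $\{2\}$.
Every cell of a facet $U\setminus\{i\}$ contains two points of $X$.
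The cells of $\{v\}$ contain $2$ and $2^{n+1}-2$ points of $X$.
So $X$ is even, and $\emptyset$, $\{1,v\}$, $\{2,v\}$ are pairwise partners.

For the remaining four complexes, define $X$ by the following equations modulo $2$:
\begin{align*}
P_4&:\quad x_1+x_4=x_2x_3, &
J_2&:\quad x_2=x_3,\ \ x_1+x_4+x_5=0,\\
J_1^*&:\quad x_1=x_3x_2+(1+x_3x_4)x_5, &
O_6&:\quad x_2+x_3=x_4+x_5=x_6+x_1.
\end{align*}
We claim that fixing the coordinates of a facet always leaves zero or two solutions.
For $P_4$ and $J_1^*$, what remains is one nonconstant affine equation in two unknowns; here note that $x_3$ and $1+x_3x_4$ cannot both vanish.
For $J_2$, the two equations involve disjoint sets of variables, and one is left with two unknowns while the other is left with at most one.
For $O_6$, suppose first that one variable is fixed in each of the three sums.
Then each choice of their common value gives one solution.
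Otherwise the three sums have zero, one, and two unknowns, and again there are two solutions.

So in each case $X$ is even, and distinct points of $X$ that agree on a facet are partners.
The odd cycles are
\begin{align*}
P_4&:\ \ 0000\via{34}0100\via{12}0111\via{34}1011\via{12}1001\via{23}0000,\\
J_1^*&:\ \ 00000\via{245}00100\via{235}00110\via{134}00111\via{235}10101\via{134}11100\via{245}01000\via{134}00000,\\
J_2&:\ \ 00000\via{235}10010\via{12}10001\via{34}00000,\\
O_6&:\ \ 000000\via{145}011000\via{136}011110\via{235}111111\via{246}010101\via{135}000000,
\end{align*}
where a point $x$ is written as the string $x_1x_2\cdots$.
\end{proof}

We turn to the first of our two structural lemmas.

\begin{lemma}\label{lem:two}
Let $\calc$ be a $\beta$-avoiding complex without ghost vertices.
Let $A$ and $B$ be two disjoint minimal non-faces, and assume that $A\cup B$ contains no other minimal non-face.
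Then $A$ and $B$ are the only minimal non-faces of $\calc$.
\end{lemma}

\begin{proof}
Since there are no ghost vertices, $|A|,|B|\ge2$.
Call a non-face \emph{stray} if it contains neither $A$ nor $B$.
By hypothesis no subset of $A\cup B$ is stray, and we must show that no set is.
Take a counterexample whose ground set $V$ is as small as possible, and put $Z=V\setminus(A\cup B)$.
Then $Z\neq\emptyset$.
Every stray non-face contains $Z$, since a vertex of $Z$ outside it could be deleted.

\smallskip
{\bf Step 1.} \emph{We have $|Z|=1$.}
Suppose $|Z|\ge2$.
If $Z$ is a non-face, then the minimal non-faces are exactly $A$, $B$, and $Z$.
The link of a set consisting of all but two vertices from each of them is then $O_6$.
So $Z$ is a face, and every stray non-face has at least three elements.
Pick $z\in Z$.
The complex $\link_z(\calc)$ has no ghost vertices, since a two-element non-face containing $z$ would be stray.
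It agrees with $\calc$ on $A\cup B$, since $A\cup B\cup\{z\}$ does not contain $Z$.
If $S$ is stray in $\calc$, then $S\setminus\{z\}$ is stray in $\link_z(\calc)$.
So this link is a smaller counterexample, a contradiction.
From now on write $Z=\{z\}$.

\smallskip
{\bf Step 2.} \emph{We have $|A|=|B|=2$.}
Suppose $|A|\ge3$.
We first find $a\in A$ and a stray non-face $S$ such that
\[
\{a,z\}\in\calc\qquad\text{and}\qquad A\setminus\{a\}\not\subseteq S.
\]
If $z$ is adjacent to every vertex of $A$, take any stray $S$, a vertex $a'\in A\setminus S$, and any $a\in A\setminus\{a'\}$.
Otherwise take $S=\{a',z\}$, where $a'\in A$ is not adjacent to $z$, and let $a\in A$ be adjacent to $z$.
Such an $a$ exists, or else $A\cup\{z\}$ would induce $\partial\Delta_{|A|-1}\sqcup\{z\}$.

The minimal non-faces of $\link_a(\calc)$ that avoid $z$ are $A\setminus\{a\}$ and $B$.
Both have at least two elements, and $\{a,z\}\in\calc$, so this link has no ghost vertices.
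Its non-face $S\setminus\{a\}$ contains neither $A\setminus\{a\}$ nor $B$.
Again we have a smaller counterexample.
The argument for $B$ is the same.

\smallskip
{\bf Step 3.} \emph{There is no counterexample on five vertices.}
Label the vertices so that $A=13$, $B=24$, and $z=5$.
Then $\calc\setminus 5$ is the cycle with edges $12,23,34,14$.
Because a stray non-face exists, $L=\link_5(\calc)$ is a proper subcomplex of this cycle.
If $\{u\}$ were a facet of $L$, then $5$ and the two neighbors of $u$ on the cycle would induce three isolated vertices in $\link_u(\calc)$.
So $L$ is determined by its edges.
Up to symmetry there are five possibilities, and each gives an excluded minor.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l}
\text{edges of }L & \text{excluded minor}\\ \hline
\text{none} & \calc|_{135}\text{ is three isolated vertices}\\
12 & \calc\setminus 2\text{ is the path }5,1,4,3\\
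12,\ 23 & \calc\text{ has facets }14,\ 34,\ 125,\ 235,\text{ so }\calc\cong J_1\\
14,\ 23 & \calc=J_2\\
12,\ 23,\ 34 & L=P_4
\end{array}
\]
This contradiction proves the lemma.
\end{proof}

\section{The Missing Edges of a $\beta$-avoiding Complex}\label{sec:missing}

A \emph{missing edge} of a complex is a non-face with two elements.
In this section we determine the $\beta$-avoiding complexes whose missing edges cover the ground set.
Nothing else about $1$-skeleta will be needed.

\begin{lemma}\label{lem:missing}
Let $\cald$ be a $\beta$-avoiding complex with nonempty ground set and no ghost vertices.
If every vertex lies in a missing edge, then $\cald$ is the $4$-cycle $D_{1,1}$, or $\cald=\Delta_m\sqcup\Delta_n$ for some $m,n\ge0$.
\end{lemma}

\begin{proof}
Let $H$ be the graph of missing edges.
A triangle in $H$ would induce three isolated vertices in $\cald$, and an induced four-vertex path in $H$ would induce $P_4$ in $\cald$.
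So $H$ contains neither.
If some four vertices induce exactly two disjoint edges in $H$, then Lemma \ref{lem:two} shows that these are the only minimal non-faces of $\cald$.
They must then cover the ground set, so $\cald=D_{1,1}$.
Assume from now on that there are no such four vertices.

Fix an edge $ab$ of $H$.
Let $M$ be the set of neighbors of $b$ in $H$, and let $N$ be the set of neighbors of $a$.
These sets are disjoint because $H$ has no triangle.
They also cover the ground set: a vertex $c\notin M\cup N$ would lie in an edge $cd$ of $H$, and then $a,b,c,d$ would induce a path or two disjoint edges.
Finally, every $x\in M$ is joined in $H$ to every $y\in N$.
This is clear if $x=a$ or $y=b$, and otherwise it holds because $x,b,a,y$ is not an induced path.

Thus every face of $\cald$ lies in $M$ or in $N$.
If $M$ contained a minimal non-face $S$, then $|S|\ge2$ and $S\cup\{b\}$ would induce $\partial\Delta_{|S|-1}\sqcup\{b\}$.
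So $M$ is a face, and by symmetry so is $N$.
\end{proof}

\section{The Main Theorem}\label{sec:main}

In this section we state and prove the classification.
Its constructive half uses the following class of complexes from \cite{BS}.

\begin{defn}\label{def:nuclear}
The \emph{nuclear} complexes form the smallest class that is closed under $G$ and $\Lambda$ and contains
\begin{enumerate}
\item $\Delta_k$ for $k\ge-2$,
\item $\cone^p(\Delta_m\sqcup\Delta_n)$ for $p,m,n\ge0$, and
\item $\cone^p(D_{m,n})$ for $p\ge0$ and $m,n\ge1$.
\end{enumerate}
\end{defn}

\begin{thm}[Bernstein and Sullivant]\label{main}
For every simplicial complex $\calc$, the following conditions are equivalent:
\begin{enumerate}
\item\label{m:uni} $\calc$ is unimodular;
\item\label{m:beta} $\calc$ is $\beta$-avoiding;
\item\label{m:nuc} $\calc$ is nuclear.
\end{enumerate}
\end{thm}

Only the implication from (\ref{m:beta}) to (\ref{m:nuc}) still needs an argument.
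Ghost and Lawrence vertices can be removed by induction, so the essential case is that of a complex with neither.
There we pass to a minimal induced subcomplex with no Lawrence vertex.
Lemma \ref{lem:missing} identifies the dual of this subcomplex, and Lemma \ref{lem:two} shows that the subcomplex determines everything else.

\begin{prop}\label{prop:core}
Let $\calc$ be a $\beta$-avoiding complex on $V\ne\emptyset$ with no ghost vertices and no Lawrence vertices.
Then $\calc$ or $\calc^*$ equals $\cone^p(D_{m,n})$ for some $p\ge0$ and $m,n\ge1$.
\end{prop}

\begin{proof}
Suppose that $\calc$ has an induced $\Delta_1\sqcup\Delta_1$, with edges $ab$ and $cd$.
Then every face of $\calc$ is disjoint from $ab$ or from $cd$, so every non-face of $\calc^*$ contains $ab$ or $cd$.
Hence $\calc^*$ has at most two missing edges, whereas $\Delta_1\sqcup\Delta_1$ has four.
The hypotheses hold for $\calc^*$ as well as for $\calc$.
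After interchanging the two if necessary, we may therefore assume that $\calc$ has no induced $\Delta_1\sqcup\Delta_1$.

Choose a minimal nonempty set $W\subseteq V$ such that $\calc|_W$ has no Lawrence vertex.
This is possible because $V$ is such a set, and $|W|\ge2$ because $\emptyset\in\calc$.
The complex $\cald=(\calc|_W)^*$ is $\beta$-avoiding and has no ghost vertices.
For each $w\in W$, minimality gives a Lawrence vertex $w'$ of $\calc|_{W\setminus\{w\}}$.
This says that $W\setminus\{w,w'\}\in\calc$, that is, $ww'$ is a missing edge of $\cald$.
So Lemma \ref{lem:missing} applies to $\cald$.

We cannot have $\cald=D_{1,1}$, since then $\calc|_W=\Delta_1\sqcup\Delta_1$.
So $\cald$ is a disjoint union of two simplices.
This means that $W$ contains exactly two minimal non-faces of $\calc$, and they are disjoint.
By Lemma \ref{lem:two} there are no others, so $\calc=\cone^p(D_{m,n})$.
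Here $m,n\ge1$ because $\calc$ has no ghost vertices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{prop:ghost} and \ref{prop:basic} show that (\ref{m:nuc}) implies (\ref{m:uni}).
Corollary \ref{cor:minor} and Proposition \ref{prop:bad} show that (\ref{m:uni}) implies (\ref{m:beta}).

Now let $\calc$ be a $\beta$-avoiding complex on $V$, and induct on $|V|$.
If $V=\emptyset$, then $\calc$ is $\Delta_{-1}$ or $\Delta_{-2}$.
If $\calc$ has a ghost vertex or a Lawrence vertex $v$, then it equals $G(\calc\setminus v)$ or $\Lambda(\link_v(\calc))$, and it is nuclear by induction.
Otherwise Proposition \ref{prop:core} shows that $\calc$ is $\cone^p(D_{m,n})$ or its dual $\cone^p(\Delta_m\sqcup\Delta_n)$, with $m,n\ge1$.
Both are nuclear.
\end{proof}

\end{document}
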